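\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kn}{K_3^{(3)}(n)}

\title{A short proof of the ordered Ramsey bound\\ for weakly degenerate $3$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, He, Lin and Liu proved that every weakly $d$-degenerate ordered $3$-graph $H$ on $t$ vertices satisfies $r_<(H,\Kn)\le t\,2^{C_dn^{2-c/d}}$, answering a question of Balko and Vizer. We give a short, self-contained proof. It consists of one averaging lemma and a greedy choice based on Markov's inequality. The same proof improves their exponent $2-1/(12d+2)$ to $2-1/d$ for $d\ge2$, and extends their diagonal bound from weak to standard degeneracy.
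\end{abstract}

\section{Introduction}

An \emph{ordered $3$-graph} is a $3$-uniform hypergraph with a linear order $\prec$ on its vertices. The ordered Ramsey number $r_<(H,G)$ is the least $N$ such that every red--blue colouring of the triples of $[N]$ contains an order-preserving blue copy of $H$ or an order-preserving red copy of $G$. We write $\Kn$ for the complete tripartite $3$-graph whose parts are three consecutive intervals of size $n$.

Number the vertices of $H$ as $1,\dots,t$; this numbering need not agree with $\prec$. We always write an edge as $xyz$ with $x<y<z$ in the numbering, and say that it \emph{starts} at $x$ and \emph{ends} at $z$. The $3$-graph $H$ is \emph{$d$-degenerate} if, in some numbering, at most $d$ edges end at each vertex. It is \emph{weakly $d$-degenerate} if, in some numbering, each vertex $v$ lies in at most $d$ edges that do not start at $v$. Despite its name, the second condition implies the first.

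\paragraph{Previous results.}
Building on a method of Conlon, Fox and Sudakov~\cite{CFS}, Balko and Vizer~\cite{BV} proved that $r_<(H,\Kn)\le t\,2^{C_dn^{2-1/(1+cd^2)}}$ when $H$ has $t$ vertices and maximum degree at most $d$. They asked whether this extends to bounded weak degeneracy. Chen, He, Lin and Liu showed that it does.

\begin{theorem}[Chen, He, Lin and Liu~\cite{CHLL}]\label{thm:chll}
There is an absolute constant $c>0$ such that for every integer $d\ge1$ there is $C_d>0$ with the following property. For every weakly $d$-degenerate ordered $3$-graph $H$ on $t$ vertices and every $n\ge1$,
\[
r_<\bigl(H,\Kn\bigr)\le t\,2^{C_dn^{2-c/d}}.
\]
\end{theorem}

Their proof, the only one we are aware of, gives the exponent $2-1/(12d+2)$. In the other direction, $r_<(K_4^{(3)},\Kn)\ge2^{\Omega(n\log n)}$ by a result of Fox and He~\cite{FH}; see also~\cite{BV}.

\paragraph{What is new.}
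We give a simpler proof of Theorem~\ref{thm:chll}. With no extra work it yields the following stronger statement.

\begin{theorem}\label{thm:main}
For every integer $d\ge2$ there is $C_d>0$ with the following property. Let $D\ge1$, and let $H$ be an ordered $3$-graph whose $t$ vertices can be numbered so that, for each vertex $v$, at most $d$ edges end at $v$, and at most $D$ edges contain $v$ but do not start at $v$. Then, for every $n\ge1$,
\[
r_<\bigl(H,\Kn\bigr)\le t\,D^{C_dn}\,2^{C_dn^{2-1/d}}.
\]
\end{theorem}

For a weakly $d$-degenerate $H$ with $d\ge2$, take $D=d$ to obtain the bound $t\,2^{O_d(n^{2-1/d})}$. A weakly $1$-degenerate $3$-graph is also weakly $2$-degenerate. Hence Theorem~\ref{thm:chll} follows in full, with $c=1/2$.

The proof in~\cite{CHLL} maintains a candidate set for every unembedded vertex and a bi-dense graph for every pair of them, with density parameters that change during the embedding. To preserve bi-density it uses a lemma on bad vertices, a weighted sampling lemma, and~\cite[Lemma~3.3]{CFS}. The last of these in turn needs two cleaning steps and four applications of Zarankiewicz-type estimates.

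Our proof uses none of these results, and maintains neither candidate sets nor pair graphs. We cut the host into small \emph{blocks} and look for the image of each vertex inside a single block. A block has few subsets, so the pigeonhole principle shows that an edge is very unlikely to leave too few usable vertices in it. The embedding then tracks just one number for each edge: the conditional probability that this happens.

\paragraph{Borrowed ideas.}
As in~\cite{CHLL}, each vertex receives an interval whose length grows with the number of edges starting at it, and each such edge excludes a bounded number of images. Lemma~\ref{lem} is an easier relative of~\cite[Lemma~3.3]{CFS}. The idea of saving a power of $n$ by using a red density close to $1$ comes from that paper, and the last step of the lemma is the K\H{o}v\'ari--S\'os--Tur\'an argument~\cite{KST}. Controlling conditional probabilities by Markov's inequality is familiar from algorithms for the local lemma; see, for example,~\cite{FG}.

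\section{The lemma}

Fix a red--blue colouring of the triples of $[N]$ with no red ordered $\Kn$. Let $\Gamma(a,b)$ be the set of vertices $w$ for which $\{a,b,w\}$ is a blue triple. Let $q\ge4$ and $m\ge1$ be integers, let $0<\eps<1$, and put
\begin{equation}\label{eq:M}
\gamma=\frac{\eps}{4}\,2^{-4n/q},\qquad M=\bigl\lceil 4^m n\gamma^{-n-1}\bigr\rceil .
\end{equation}
Say that a pair $(a,b)$ \emph{spoils} a set $T$ if $|T|\ge2n$ and $|T\cap\Gamma(a,b)|<|T|/q$.

\begin{lemma}\label{lem}
Let $A,B,S$ lie in three pairwise disjoint intervals of $[N]$, with $|A|,|B|\ge M$ and $|S|=m$. Let a set $S_w\subseteq S$ be given for each $w\in A\cup B$. Then at most $\eps|A||B|$ pairs $(a,b)\in A\times B$ spoil $S_a\cap S_b$.
\end{lemma}

\begin{proof}
Suppose not. Grouping the vertices $w$ according to the set $S_w$ splits $A\times B$ into at most $4^m$ rectangles, on each of which $S_a\cap S_b$ is constant. The rectangles with fewer than $\gamma4^{-m}|A||B|$ pairs together cover at most $\gamma|A||B|\le\frac\eps2|A||B|$ pairs. So in one of the other rectangles, say $A'\times B'$, at least an $\eps/2$ fraction of the pairs spoil the common set $T=S_a\cap S_b$. Its sides satisfy
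\[
|A'|,|B'|\ge\gamma4^{-m}M\ge n\gamma^{-n}.
\]

Draw a random $n$-subset $U$ of $T$, one element at a time. At least $|T|/2$ elements are available at each draw. So if $(a,b)$ spoils $T$, then $U$ misses $\Gamma(a,b)$ with probability at least $(1-2/q)^n\ge2^{-4n/q}$. We can therefore fix $U$ so that the bipartite graph
\[
G=\{(a,b)\in A'\times B':U\cap\Gamma(a,b)=\varnothing\}
\]
has density at least $\frac\eps2\,2^{-4n/q}=2\gamma$.

Now draw a random $n$-subset $W$ of $B'$. Since $n\le\gamma|B'|$, a vertex of $A'$ with degree $\alpha|B'|$ in $G$ is adjacent to all of $W$ with probability at least $\max(\alpha-\gamma,0)^n$. By convexity, the expected number of common neighbours of $W$ is at least $\gamma^n|A'|\ge n$. So some $W$ has $n$ common neighbours. Together with $W$ and $U$, they form a red ordered $\Kn$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

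Set
\[
q=4\lceil n^{1/d}\rceil,\qquad m=2nq^{d-1},\qquad \lambda=2dDm,\qquad \eps=\lambda^{-d-2},
\]
and define $M$ by~\eqref{eq:M}. Let $s(v)$ be the number of edges starting at $v$. Give each vertex $v$ an interval $I_v$ made of $2M(s(v)+1)$ disjoint \emph{blocks} of size $m$, and place these intervals side by side, in the order $\prec$, to form $[N]$. Since $H$ has at most $dt$ edges, $N\le2(d+1)mMt$. Hence
\[
\log(N/t)=O_d\bigl(m+n^2/q+n\log\lambda\bigr)=O_d\bigl(n^{2-1/d}+n\log D\bigr),
\]
as required. Given a colouring with no red ordered $\Kn$, it remains to choose $f(v)\in I_v$ for every $v$ so that all edges of $H$ are mapped to blue triples.

\paragraph{One bad event for each edge.}
For now, let the values $f(v)\in I_v$ be independent and uniformly random. For each vertex $z$, list the edges ending at $z$ as $e_i=x_iy_iz$ for $1\le i\le k$, where $k\le d$ and $x_1\le\dots\le x_k$. Let $T_0$ be the block containing $f(z)$, and put
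\[
T_i=T_{i-1}\cap\Gamma\bigl(f(x_i),f(y_i)\bigr).
\]
Thus $T_k$ consists of the vertices of this block that, as the image of $z$, would make all edges ending at $z$ blue. Say that $e_i$ \emph{fails} if $(f(x_i),f(y_i))$ spoils $T_{i-1}$. We need three facts.

\begin{enumerate}
\item[(F1)] \emph{If no edge ending at $z$ fails, then $T_k\ne\varnothing$.}

Indeed, $|T_i|\ge m/q^i$ by induction on $i$, because $m/q^{i-1}\ge2n$ for $i\le d$.

\item[(F2)] \emph{Whether $e_i$ fails depends only on the values of $f$ on $\{1,\dots,x_i\}$ and on the set $R(e_i)=\{y_1,\dots,y_i,z\}$, which has size at most $d+1$. Each vertex $v$ lies in $R(e)$ for at most $dD$ edges $e$.}

The first statement holds because $x_1\le\dots\le x_i$. For the second, if $v\in R(e)$, then $e$ ends at the same vertex as one of the at most $D$ edges that contain $v$ but do not start at $v$.

\item[(F3)] \emph{Let $e=xyz$ be an edge, and fix $f(1),\dots,f(x-1)$ arbitrarily. Then fewer than $M$ values of $f(x)$ make the conditional probability that $e$ fails exceed $\eps$.}

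Otherwise, let $A\subseteq I_x$ consist of $M$ such values. By averaging, we can fix all values of $f$ outside $\{x,y\}$ so that $e$ fails for more than an $\eps$ fraction of the choices $(a,b)=(f(x),f(y))\in A\times I_y$. This fixes the block $S=T_0$. Write $e=e_i$. The edges $e_1,\dots,e_{i-1}$ contain $z$ and differ from $e$, so none of them contains both $x$ and $y$. Hence $T_{i-1}=S_a\cap S_b$, where $S_a\subseteq S$ accounts for those edges that avoid $y$ and depends only on $a$, while $S_b\subseteq S$ accounts for those that contain $y$ and depends only on $b$. This contradicts Lemma~\ref{lem} with $B=I_y$.
\end{enumerate}

\paragraph{The embedding.}
We now fix $f(1),\dots,f(t)$ in turn. Let $p_e$ denote the probability that $e$ fails, conditional on the values fixed so far. At step $v$, call $a\in I_v$ \emph{forbidden} if setting $f(v)=a$ would
\begin{enumerate}
\item[(a)] make $p_e>\eps$ for some edge $e$ starting at $v$, or
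\item[(b)] raise $p_e$ above $\lambda$ times its current value for some edge $e$ starting before $v$.
\end{enumerate}
Assuming that no forbidden value has been used so far, we find a value for $f(v)$ that is not forbidden and makes all edges ending at $v$ blue.

By (F3), rule (a) forbids at most $Ms(v)<|I_v|/(2m)$ values. By (F2), only the at most $dD$ edges with $v\in R(e)$ matter in rule (b). The current $p_e$ is the average of its new values over $a\in I_v$. So by Markov's inequality, rule (b) forbids at most $dD|I_v|/\lambda=|I_v|/(2m)$ values. Thus $I_v$ has fewer forbidden values than blocks, and some block $S\subseteq I_v$ contains no forbidden value.

Provisionally let $f(v)$ be any vertex of $S$, and consider an edge $e$ ending at $v$. By (a), we had $p_e\le\eps$ just after its starting vertex was embedded. By (F2) and (b), $p_e$ has since changed at most $d+1$ times, each time growing by a factor of at most $\lambda$. Therefore
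\[
p_e\le\eps\lambda^{d+1}<1.
\]
But whether $e$ fails is determined by $f(1),\dots,f(v)$, so $e$ does not fail. By (F1), some vertex of $S$ makes all edges ending at $v$ blue. Take this vertex as the final value of $f(v)$. It is not forbidden, since it lies in $S$.

After step $t$, every edge of $H$ is mapped to a blue triple. Since the intervals $I_v$ are disjoint and arranged in the order $\prec$, this is a blue ordered copy of $H$. \qed

\section{A consequence for standard degeneracy}

A $d$-degenerate $3$-graph on $t$ vertices has at most $dt$ edges, so Theorem~\ref{thm:main} applies to it with $D=dt$. Recall that $H$ has \emph{interval chromatic number} at most $3$ if its vertices split into three $\prec$-intervals, each meeting every edge at most once. If such an $H$ has $n$ vertices, then it is contained in $\Kn$. We obtain the following.

\begin{corollary}
Let $d\ge2$. Every $d$-degenerate ordered $3$-graph $H$ on $t$ vertices satisfies
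\[
r_<\bigl(H,\Kn\bigr)\le t^{O_d(n)}\,2^{O_d(n^{2-1/d})}.
\]
In particular, if $H$ has $n$ vertices and interval chromatic number at most $3$, then $r_<(H,H)\le2^{O_d(n^{2-1/d})}$.
\end{corollary}

In~\cite{CHLL}, a diagonal bound with subquadratic exponent was obtained only under weak degeneracy. That paper also constructs a $1$-degenerate ordered $3$-graph $F$ on $2^{O(n)}$ vertices with $r_<(F,\Kn)>2^{\Omega(n^2)}$. The corollary shows that any such example needs $2^{\Omega(n)}$ vertices. Conversely, their example shows that the factor $D^{C_dn}$ in Theorem~\ref{thm:main} cannot be replaced by $D^{o(n)}$.

\end{document}
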